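\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Brill-Noether Existence on Graphs via Blocks, Circuits and Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Baker's Brill-Noether existence conjecture, in every rank and degree, for each graph of genus $g$ whose blocks of genus greater than $(\sqrt g-3)/5$ have neither $K_4$ nor the doubled triangle as a minor. The smaller blocks are arbitrary, and so is the way the blocks are attached to one another. In particular, the conjecture holds for almost all outerplanar graphs and almost all series-parallel graphs. We also show that discrete and metric gonality sequences agree on graphs without these two minors. On an arbitrary graph, the $r$-th metric gonality is attained on a regular subdivision whose order is bounded in terms of the genus alone.
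\end{abstract}

\section{Introduction}

The Riemann-Roch theorem of Baker and Norine \cite{BN} gives the divisors on a finite graph a rank function that behaves much like the one on an algebraic curve. On a curve of genus $g$, a divisor of degree $d$ and rank at least $r$ exists whenever
\[
\rho(g,r,d)=g-(r+1)(g-d+r)
\]
is non-negative. Baker \cite[Conjecture 3.9(1)]{Bak} predicted the same for graphs. In this paper a graph is finite, connected and loopless, and may have multiple edges. Its genus is its first Betti number.

\begin{conjecture}\label{conj}{\rm({\bf Brill-Noether Existence for Graphs})}
Let $G$ be a graph of genus $g$ and let $r,d$ be non-negative integers with $\rho(g,r,d)\geq0$. Then $G$ has a divisor of degree $d$ and rank at least $r$.
\end{conjecture}

Baker proved the analogue for metric graphs by specialising from curves \cite[Theorem 3.20]{Bak}. The resulting divisors may have chips in the interiors of edges. This cannot always be avoided: van Dobben de Bruyn, Smit and van der Wegen \cite{DSW} found graphs whose gonality exceeds that of the associated metric graph.

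Conjecture \ref{conj} is known for graphs of genus at most five \cite{AR}, for complete graphs \cite{CL} and for cactus graphs \cite{Duo}. See \cite{Man26} for a recent account, including announcements for wheels and fish graphs. Manjunath \cite{Man19} proved a version for $\mathbb R$-divisors on dense graphs and deduced an approximate version for divisors, with an error in the rank that is linear in the number of vertices. In \cite{Man26} he obtained the predicted rank up to a constant factor, near degree $g-1$, on several families of regular expanders.

We prove the conjecture exactly, in all ranks, under a hypothesis on the large blocks of $G$ only. A \emph{block} is a maximal connected subgraph without a cut vertex. The \emph{doubled triangle} has three vertices and two edges between each pair of them. We call a graph \emph{tame} if it has neither $K_4$ nor the doubled triangle as a minor. Cactus graphs, banana graphs, fans and ladders are tame, however their edges are subdivided.

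\begin{theorem}\label{main}
Let $G$ be a graph of genus $g$ in which every block of genus greater than $(\sqrt g-3)/5$ is tame. Then Conjecture \ref{conj} holds for $G$, for all $r$ and $d$.
\end{theorem}

The hypothesis is unaffected by subdividing edges. The condition $\rho\geq0$ cannot be weakened on this class, since the class contains the Brill-Noether general chains of loops of \cite{CDPR}. For an individual pair $(r,d)$ we can often allow much larger blocks.

\begin{theorem}\label{fixed}
Suppose that $r,d\geq0$ and $\rho(g,r,d)\geq0$, and let $b=\max(r+1,\,g-d+r)$. If every block of $G$ of genus greater than $(b-3)/5$ is tame, then $G$ has a divisor of degree $d$ and rank at least $r$.
\end{theorem}

A uniformly random labelled connected outerplanar or series-parallel graph on $n$ vertices has, with high probability, genus linear in $n$ \cite{BGKN} and all blocks on $O(\log n)$ vertices \cite{PS}. This gives the following.

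\begin{corollary}\label{random}
With probability tending to one, a random labelled connected outerplanar graph on $n$ vertices satisfies Conjecture \ref{conj}, together with all its subdivisions. The same is true for series-parallel graphs.
\end{corollary}

Tame blocks are handled by a rounding theorem. Let $\Gamma$ be the metric graph obtained from $G$ by giving each edge length one, and let $\sigma_k(G)$ be obtained by subdividing each edge into $k$ edges. Write ${\rm gon}_r$ for the least degree of a divisor of rank at least $r$.

\begin{theorem}\label{gon}
Let $G$ be a graph of genus $g\geq1$ and let $r\geq1$.
\begin{enumerate}
\item If $G$ is tame, then ${\rm gon}_r(G)={\rm gon}_r(\Gamma)$.
\item In general, ${\rm gon}_r(\sigma_k(G))={\rm gon}_r(\Gamma)$ for some $k\leq g^{g/2}$.
\end{enumerate}
\end{theorem}

The first part establishes Baker's subdivision conjecture \cite[Conjecture 3.14]{Bak}, which is false in general \cite{DSW}, for tame graphs. The bound on $k$ sketched in \cite{DSW} is $(m+dn^r)!\,d^{m+dn^r}$, where $G$ has $n$ vertices and $m$ edges and $d={\rm gon}_r(\Gamma)$.

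{\bf Methods:} Following Pflueger \cite{Pfl}, we record the special behaviour of a divisor at a marked vertex by a partition, and we build the divisor one block at a time. This imitates limit linear series \cite{EH}; see \cite{PfS} for gluing of marked graphs at vertices. On a curve, a component of genus $\gamma$ can add any $\gamma$ boxes to the partition. On a graph, the corresponding divisor need not be integral. We overcome this in three steps.
\begin{enumerate}
\item On an arbitrary block, two effectivity conditions can always be met by an integral divisor (Corollary \ref{two}). So such a block can add boxes to two rows.
\item We choose a sequence of partitions in which two rows usually grow at the same time. Where two large branches meet, this choice produces a surplus that has no counterpart on a general curve. The surplus pays for a small block at the meeting point, so we never need more than two conditions on a small block.
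\item On a tame block, every effectivity condition survives rounding (Section \ref{round}). There we may use the Brill-Noether theorem for pointed curves.
\end{enumerate}
If all blocks of $G$ have genus at most $(\sqrt g-3)/5$, the proof uses no algebraic curves.

{\bf A Comparison:} For cactus graphs \cite{Duo}, every block has genus at most one. Theorem \ref{main} allows arbitrary blocks of genus up to a constant times $\sqrt g$, and tame blocks of any genus. Unlike the results of \cite{Man19,Man26}, it concerns integral divisors with the exact predicted degree and rank. We do not settle Conjecture \ref{conj} in general. In particular, we do not prove it for large $2$-connected graphs that are not tame.

\section{Divisors on Graphs and Metric Graphs}\label{prelim}

For $\varphi:V(G)\to\mathbb Z$, let ${\rm div}(\varphi)$ be the divisor whose coefficient at $v$ is the sum of $\varphi(w)-\varphi(v)$ over all edges $vw$. On $\Gamma$, the function $\varphi$ is continuous and piecewise linear with integer slopes, and ${\rm div}(\varphi)$ records the sum of its outgoing slopes at each point. Two divisors are equivalent if they differ by some ${\rm div}(\varphi)$.

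A divisor or divisor class is \emph{winnable} if it is equivalent to an effective divisor. A divisor $D$ has rank at least $r$ if $D-E$ is winnable for every effective $E$ of degree $r$. We use the following facts.

\begin{enumerate}
\item[(F1)] The rank satisfies $r(D)-r(K_G-D)=\deg D-g+1$, where $K_G$ is the canonical divisor \cite{BN}. In particular, every divisor of degree at least $g$ is winnable.

\item[(F2)] A divisor on $G$ has the same rank on $G$ as on $\Gamma$. To compute the rank of any divisor on $\Gamma$, it suffices to test those $E$ that are supported on $V(G)$ \cite{HKN,Luo}.

\item[(F3)] Orient the edges and let $\mathbb R^{E(G)}$ carry the standard inner product. The \emph{cut space} is the orthogonal complement of $H_1(G,\mathbb R)$. There is a surjective homomorphism
\[
j:\mathbb R^{E(G)}\to{\rm Pic}^0(\Gamma)
\]
whose kernel is the sum of the cut space and $H_1(G,\mathbb Z)$. If $p$ lies on the edge $e$ at distance $t$ from its tail, then $j(te)$ is the class of $p-{\rm tail}(e)$ \cite{MZ,ABKS}. Hence $j(c)$ is the class of the boundary $\partial c$ when $c$ is integral. Moreover, ${\rm Pic}^0(\Gamma)$ is a $g$-dimensional torus, and the natural map $\Gamma\to{\rm Pic}^1(\Gamma)$ induces an isomorphism on $H_1$.

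\item[(F4)] There is a smooth projective curve $X$ of genus $g$ over an algebraically closed field of characteristic zero, with a map $\tau$ from its points to $\Gamma$, such that $\tau$ sends principal divisors to principal divisors and every vertex has infinitely many preimages \cite[Section 2 and Appendix B]{Bak}.
\end{enumerate}

For positive integers $a,b$, let ${\rm BN}(a,b)$ be the statement that $G$ has a divisor of degree $g-1+a-b$ and rank at least $a-1$. By (F1), Conjecture \ref{conj} is automatic when $g-d+r\leq0$. Hence it is equivalent to ${\rm BN}(a,b)$ for all $ab\leq g$, with $a=r+1$ and $b=g-d+r$. We note three further points.
\begin{itemize}
\item ${\rm BN}(a,b)$ is equivalent to ${\rm BN}(b,a)$, by (F1).
\item ${\rm BN}(a,b)$ implies ${\rm BN}(a,b')$ for $b'\leq b$, by adding chips.
\item ${\rm BN}(1,b)$ is trivial for $b\leq g$.
\end{itemize}

\section{Rounding Divisors along Circuits}\label{round}

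By a \emph{circuit} we mean a simple cycle of $G$ with a direction, regarded as a vector $C\in\{0,\pm1\}^{E(G)}$.

\begin{definition}
A vector $x'\in\mathbb R^{E(G)}$ is a \emph{rounding} of $x\in\mathbb R^{E(G)}$ if
\[
\lfloor\langle x,C\rangle\rfloor\leq\langle x',C\rangle\leq\lceil\langle x,C\rangle\rceil
\]
for every circuit $C$.
\end{definition}

The Brill-Noether loci of a metric graph are polyhedral \cite{LPP}. The next lemma identifies the inequalities that can occur.

\begin{lemma}\label{cell}
Let $x'$ be a rounding of $x$ and let $A$ be a divisor on $G$. If $A+j(x)$ is winnable on $\Gamma$, then so is $A+j(x')$.
\end{lemma}

\begin{proof}
Take an effective divisor in the class $A+j(x)$ and assign each of its chips to a closed edge containing it. Suppose that $k_e$ chips are assigned to $e$, and put $A_0=\sum_e k_e\,{\rm tail}(e)$. The classes of effective divisors with such an assignment are exactly the classes $A_0+j(t)$ with $0\leq t_e\leq k_e$ for all $e$.

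By (F3), there is an integral vector $c$ with $\partial c=A-A_0$ such that $x+c-t$ lies in the cut space for some such $t$. Equivalently, there is $\varphi:V(G)\to\mathbb R$ with
\[
0\leq x_e+c_e-\big(\varphi({\rm head}(e))-\varphi({\rm tail}(e))\big)\leq k_e\quad\text{for all }e.
\]
A system of difference constraints is solvable if and only if its associated digraph has no negative cycle. Here this condition reads
\[
\langle x+c,C\rangle\leq\sum_{e:\,C_e=1}k_e\quad\text{for every circuit }C.
\]
Each of these inequalities bounds $\langle x,C\rangle$ above by an integer, so it also holds with $x'$ in place of $x$. Reversing the steps shows that $A+j(x')$ is winnable.
\end{proof}

\subsection{The Circuits of a Tame Block}

For a finite set $R$, let $A_R$ be the lattice of vectors in $\mathbb Z^R$ with coordinate sum zero. Its \emph{roots} are the differences of two distinct standard basis vectors.

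\begin{lemma}\label{roots}
Let $B$ be a tame block of positive genus. There is an orientation of $B$ and a set $R\subseteq E(B)$ such that restriction to $R$ is an isomorphism $H_1(B,\mathbb Z)\to A_R$ that maps the circuits onto the roots.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $B$ is a cycle, take two of its edges and orient them in opposite directions around it. Suppose now that the genus is at least two. If some vertex has valence two, its two neighbours are distinct, and we may suppress it and apply induction.

Otherwise, $B$ has parallel edges $e,e'$, because a simple graph of minimum valence at least three has a $K_4$ minor \cite{Dir}. The graph $B'=B-e'$ is a tame block of positive genus. Let $R'$ be the set given by induction.

The coordinate $z\mapsto z_e$ is a non-zero integral linear form on $A_{R'}$ with values in $\{0,\pm1\}$ on the roots. Hence
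\[
z_e=\sum_{i\in I}z_i
\]
for a non-empty proper subset $I$ of $R'$. We give $e'$ the same direction as $e$ throughout.

Suppose that $I$ or its complement has a single element $i$. After reversing $e$ if necessary and replacing $i$ by $e$, we may assume that $e\in R'$. Take $R=R'\cup\{e'\}$. Restriction identifies $H_1(B,\mathbb Z)$ with $A_R$. The circuits of $B$ are those of $B'$, those obtained from them by replacing $e$ by $e'$, and $\pm(e-e')$. These give exactly the roots of $A_R$.

Suppose instead that $I$ contains two edges $1,2$ and $R'\setminus I$ contains two edges $3,4$. Then $e\notin R'$. Delete the other edges of $R'$ from $B$, and contract all edges outside $R'\cup\{e,e'\}$. The resulting minor has six edges, and its cycle lattice is defined by
\[
z_1+z_2=-(z_3+z_4)=z_e+z_{e'}.
\]
Thus $\{1,2\}$, $\{3,4\}$ and $\{e,e'\}$ are parallel pairs and $\{1,3,e\}$ is a triangle. This is a doubled triangle, contrary to tameness.
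\end{proof}

\begin{proposition}\label{integral}
Let $G$ be tame and let $D'$ be a divisor on $\Gamma$. There is a divisor $D$ on $G$ of the same degree with the following property. For every divisor $A$ on $G$, if $D'+A$ is winnable on $\Gamma$, then $D+A$ is winnable on $G$.
\end{proposition}

\begin{proof}
Write the class of $D'$ as $A_0+j(x)$, with $A_0$ a divisor on $G$. It suffices to find an integral rounding $x'$ of $x$. Indeed, $D=A_0+\partial x'$ then works by Lemma \ref{cell} and (F2).

Every circuit lies in one block, so we may treat the blocks separately. On a block with $R$ as in Lemma \ref{roots}, there is $y\in\mathbb R^R$ such that $\langle x,z\rangle=\sum_{i\in R}y_iz_i$ for all cycles $z$. Put $x'_i=\lfloor y_i\rfloor$ on $R$ and $x'=0$ elsewhere. On a circuit, $x$ takes a value $y_i-y_{i'}$ and $x'$ takes the value $\lfloor y_i\rfloor-\lfloor y_{i'}\rfloor$. The latter lies between the floor and the ceiling of the former.
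\end{proof}

{\bf Proof of Theorem \ref{gon}:} By (F2), ${\rm gon}_r(\sigma_k(G))\geq{\rm gon}_r(\Gamma)$ for every $k$. The first part now follows from Proposition \ref{integral}, with $A=-E$ and $E$ effective of degree $r$.

For the second part, let $A_0+j(x)$ have rank at least $r$ and degree ${\rm gon}_r(\Gamma)$. Modulo the cut space, we may assume that $x$ is supported on the $g$ edges outside a spanning tree. The roundings of $x$ with this support form a non-empty polytope in $\mathbb R^g$. It is defined by inequalities with coefficients in $\{0,\pm1\}$ and integral bounds.

By Cramer's rule and Hadamard's inequality, a vertex $x'$ of this polytope lies in $\frac1k\mathbb Z^g$ for some $k\leq g^{g/2}$. The class $A_0+j(x')$ is then represented on $\sigma_k(G)$. It has rank at least $r$ by Lemma \ref{cell} and (F2). \qed

\begin{remark}\rm
On the doubled triangle, let $x$ be $1/2$ on one edge of each parallel pair and $0$ on the others, with all edges oriented cyclically. The four forward triangles that use an even number of the chosen edges give the values $0,1,1,1$. For an integral vector, the sum of the last three values is congruent to the first modulo two. So $x$ has no integral rounding, and blocks that are not tame need a different argument. \qed
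\end{remark}

\subsection{Two Conditions on an Arbitrary Graph}

The following is an integral analogue of the surjectivity of the difference map of a curve.

\begin{lemma}\label{diff}
Let $B$ be a graph of genus $\gamma$ and let $u,w\geq0$ be integers with $u+w\geq\gamma$. Every divisor $P$ on $B$ of degree $u-w$ is equivalent to $F_1-F_2$, where $F_1$ and $F_2$ are effective divisors on $B$ of degrees $u$ and $w$.
\end{lemma}

\begin{proof}
We first work on the metric graph of $B$. Let $C_1,\dots,C_\gamma$ be the fundamental cycles of a spanning tree. Choose signs $\epsilon_i$, at most $u$ of them positive and at most $w$ negative, and fix a vertex $q$. The map
\[
C_1\times\dots\times C_\gamma\to{\rm Pic}^{u-w},\qquad (p_i)\mapsto (u-w)q+\sum_i\epsilon_i(p_i-q),
\]
is a map of $\gamma$-dimensional tori. By (F3) it induces an isomorphism on $H_1$. It therefore has degree $\pm1$ and is surjective. After adding copies of $q$ to both parts, we obtain
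\[
F_1-F_2=P+{\rm div}(\varphi)
\]
on the metric graph, with $F_1,F_2$ effective of degrees $u,w$.

Consider an edge from $v$ to $v'$. List the chips of $F_1$ and $F_2$ in its interior from $v$ to $v'$, one at a time. Let $s_0$ be the initial slope of $\varphi$. Let $s_i=s_{i-1}+1$ if the $i$-th chip belongs to $F_1$, and $s_i=s_{i-1}-1$ otherwise.

Every slope of $\varphi$ on the edge is some $s_i$. Thus $\varphi(v')-\varphi(v)$ lies between $\min s_i$ and $\max s_i$, and so does the integer $\lfloor\varphi(v')\rfloor-\lfloor\varphi(v)\rfloor$. Since consecutive $s_i$ differ by one, this integer equals some $s_i$. Move the first $i$ chips to $v$ and the remaining ones to $v'$.

After doing this on every edge, $F_1$ and $F_2$ are supported on vertices. Their difference is $P+{\rm div}(\lfloor\varphi\rfloor)$, computed on $B$.
\end{proof}

\begin{corollary}\label{two}
Let $A_1,A_2$ be divisors on a graph $B$ of genus $\gamma$, of degrees $-t_1,-t_2$, where $t_1,t_2\geq0$ and $t_1+t_2\leq\gamma$. There is a divisor $D_0$ of degree $\gamma$ on $B$ such that $D_0+A_1$ and $D_0+A_2$ are both winnable.
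\end{corollary}

\begin{proof}
Apply Lemma \ref{diff} to $P=A_1-A_2$, with $u=\gamma-t_1$ and $w=\gamma-t_2$. Take $D_0=F_1-A_1$.
\end{proof}

\section{Gluing at Cut Vertices}\label{glue}

We index the parts of a partition from zero, so that $\lambda=(\lambda_0,\lambda_1,\dots)$.

\begin{definition}
Let $H$ be a graph of genus $n$ with a root $v$. A divisor $D$ of degree $n$ on $H$ \emph{realises} the partition $\lambda$ if
\[
D+(e-\lambda_e)v-E
\]
is winnable for every $e\geq0$ and every effective divisor $E$ of degree $e$.
\end{definition}

In the language of \cite{Pfl}, the Weierstrass partition of $D$ at $v$ contains $\lambda$. The condition is automatic when $\lambda_e=0$. If $\lambda_{a-1}\geq b$, then $D+(a-1-b)v$ proves ${\rm BN}(a,b)$ for $H$.

Throughout this section, $H$ consists of a \emph{core} $B$ and \emph{branches} $H_1,\dots,H_k$. The core is a block of $H$ or a single vertex. It has genus $\gamma$ and contains the root $v$. The branch $H_i$ has genus $n_i$. It meets the rest of $H$ only in a vertex $p_i$ of $B$, which is its root. The vertices $v,p_1,\dots,p_k$ need not be distinct. The genus of $H$ is $n=\gamma+\sum_i n_i$.

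Suppose that $D_i$ realises $\lambda^i$ on $H_i$. We look for divisors on $H$ of the form
\[
D=D_0+D_1+\dots+D_k,
\]
with $D_0$ of degree $\gamma$ on $B$. Given an effective divisor $E$ of degree $e$, write $E=E_0+E_1+\dots+E_k$, with $E_0$ effective on $B$ and $E_i$ effective of degree $e_i$ on $H_i$. Put
\[
S=\sum_{i=1}^k\lambda^i_{e_i}.
\]

\begin{lemma}\label{gluing}
For an integer $t$, let
\[
A=(e-t)v-E_0-\sum_{i=1}^k(e_i-\lambda^i_{e_i})p_i.
\]
Then $\deg A=S-t$. If $D_0+A$ is winnable on $B$, then $D+(e-t)v-E$ is winnable on $H$. This holds for every choice of $D_0$ when $S\geq t$.
\end{lemma}

\begin{proof}
The divisor $D+(e-t)v-E$ is the sum of $D_0+A$ and the divisors $D_i+(e_i-\lambda^i_{e_i})p_i-E_i$, each of which is winnable on its branch. A function on the core or on a branch extends by constants to $H$ without changing its divisor. So the sum is winnable on $H$. The last assertion follows from (F1) on $B$.
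\end{proof}

\subsection{A Sequence of Partitions}

Fix an integer $b\geq8$, and put
\[
h=\lfloor(b-3)/5\rfloor\geq1,\qquad L=\lfloor(b-h)/2\rfloor.
\]
Since $b\geq5h+3$ and $2L\geq b-h-1$, we have
\begin{equation}\label{param}
2L+h\leq b,\qquad 3L\geq b+h.
\end{equation}
Define $f:\mathbb Z\to\{0,\dots,b\}$ by
\[
f(x)=\begin{cases}
0,& x\leq -L,\\
\lceil (x+L)/2\rceil,& -L\leq x\leq L,\\
x,& L\leq x\leq b-L,\\
b-f(b-x),& x\geq b-L.
\end{cases}
\]
This function is non-decreasing, its increments are $0$ or $1$, and $f(x)=b$ for $x\geq b+L$. It satisfies $f(x)+f(b-x)=b$ for all $x$. Write $y^+=\max(y,0)$. Then $f(x)\leq(x+L)^+$ for all $x$, and $f(x)\leq x$ for $x\geq L$.

\begin{lemma}\label{f}
The function $f$ has the following properties.
\begin{enumerate}
\item If $f(x)<b$, then $f(x)\geq(x+L)/2$. If $f(x)>0$, then $f(x)\leq(x+b-L)/2$.
\item If $y\geq0$, then $f(x+y)-f(x)\leq(y+b-2L)/2$.
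\item If $y\geq0$, then $\sum_{e\in\mathbb Z}\big(f(x+y-eb)-f(x-eb)\big)=y$. If $y\leq h$, at most two terms of this sum are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (1) is clear for $x\leq b-L$. For $b-L\leq x\leq b+L$, we have
\begin{equation}\label{top}
f(x)\geq(x+b-L-1)/2,
\end{equation}
and $b\geq2L+1$. The second inequality follows from the first by the symmetry of $f$.

Part (2) is trivial if $f(x+y)=0$ or $f(x)=b$. Otherwise it follows from (1).

For (3), let $\delta(x)=f(x)-f(x-1)$. Then $\delta(x)=1$ in exactly the following cases:
\begin{itemize}
\item $-L<x\leq L$ and $x+L$ is odd;
\item $L<x\leq b-L$;
\item $b-L<x\leq b+L$ and $x-b+L$ is even.
\end{itemize}
Hence $\sum_e\delta(x-eb)=1$ for every $x$, and this gives the formula. A non-zero term requires $-L-y<x-eb<b+L$. For $y\leq h$ this open interval has length at most $2b$, by \eqref{param}, so at most two values of $e$ qualify.
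\end{proof}

For $n\geq0$, define a partition $\kappa(n)$ as follows. If $n<L$, it is the single row $(n)$. If $n\geq L$, put
\[
\kappa(n)_e=f(n-eb)\qquad(e\geq0).
\]
We have $\kappa(L)=(L)$. By Lemma \ref{f}(3), $\kappa(n+1)$ is obtained from $\kappa(n)$ by adding one box. Thus $\kappa(n)$ has size $n$, and its parts are at most $b$. We call a branch \emph{large} if its genus is at least $L$, and \emph{small} otherwise.

\subsection{Cores of Small Genus}

\begin{proposition}\label{small}
Suppose that $\gamma\leq h$ and that each $D_i$ realises $\kappa(n_i)$. Then $D_0$ can be chosen so that $D$ realises $\kappa(n)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{gluing} with $t=\kappa(n)_e$. Put $x_i=n_i-e_ib$, and let $m$ be the total genus of the small branches. A small branch contributes $n_i<L$ to $S$ if $e_i=0$, and nothing otherwise. Hence, if at most $e'$ chips of $E$ are assigned to small branches, these branches contribute at least $(m-e'L)^+$ to $S$.

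\emph{Case 1: at least two branches are large.} We show that $S\geq t$ for every $E$, so that any $D_0$ works. This is clear if some branch contributes $b$ to $S$.

Otherwise, each large branch contributes at least $(x_i+L)/2$, by Lemma \ref{f}(1). Each small branch contributes at least $x_i/2$. Therefore
\[
S\geq\frac12\Big(\sum_i x_i+2L\Big).
\]
On the other hand, $n-eb\leq\sum_i x_i+h$. If $t>0$, Lemma \ref{f}(1) gives
\[
t=f(n-eb)\leq\frac12\Big(\sum_i x_i+h+b-L\Big).
\]
The inequality $3L\geq b+h$ now gives $t\leq S$.

\emph{Case 2: exactly one branch, say $H_1$, is large.} Put $e'=e-e_1$. If $e'\geq1$, then $\gamma\leq e'(b-L)$, and so
\[
t=f(x_1+m+\gamma-e'b)\leq f(x_1)+(m+\gamma-e'b)^+\leq f(x_1)+(m-e'L)^+\leq S.
\]
If $e'=0$, then $E=E_1$, and the divisor $A$ of Lemma \ref{gluing} depends only on $e$. In this case
\[
S=f(n_1-eb)+m\geq f(n-\gamma-eb),
\]
so that
\[
t-S\leq f(n-eb)-f(n-\gamma-eb).
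\]
By Lemma \ref{f}(3), the number $t-S=-\deg A$ is positive for at most two values of $e$, and its positive values sum to at most $\gamma$. Corollary \ref{two} provides a divisor $D_0$ that meets these conditions. If there are fewer than two conditions, we take the missing $A_i$ to be zero.

\emph{Case 3: all branches are small.} Here $n=m+\gamma$. For $e\geq1$, we have $\gamma+(e+1)L\leq eb$ by \eqref{param}. Hence
\[
t\leq(n-eb+L)^+\leq(m-eL)^+\leq S.
\]
For $e=0$, we have $t-S\leq n-m=\gamma$. This single condition can be met by Corollary \ref{two}.
\end{proof}

\subsection{Tame Cores}

We write $s_\lambda$ for the Schur function of $\lambda$, and say that $\nu$ \emph{occurs} in a product of Schur functions if $s_\nu$ has positive coefficient in it. See \cite{Ful} for the standard facts on these products.

We need the following form of the Brill-Noether theorem for pointed curves \cite[Section 1]{EH87}, \cite[Theorem 5.42]{HM}. Let $X$ be a smooth projective curve of genus $\gamma$ in characteristic zero, with distinct points $P_0,\dots,P_k$. Let $\alpha^i=(\alpha^i_0\leq\dots\leq\alpha^i_{N-1})$ be sequences of integers in $[0,d'-N+1]$. Suppose that
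\begin{equation}\label{schubert}
\sigma_{\alpha^0}\cdots\sigma_{\alpha^k}\cdot\sigma_{(0,1,\dots,1)}^{\gamma}\neq0
\end{equation}
in the cohomology of the Grassmannian of $N$-planes in a space of dimension $d'+1$. Then $X$ has a line bundle of degree $d'$ with an $N$-dimensional space of sections $V$ such that, for all $i$ and $0\leq l<N$, the sections in $V$ that vanish to order at least $l+\alpha^i_l$ at $P_i$ form a subspace of codimension at most $l$. The cited statement is for a general pointed curve. It extends to all pointed curves because the space of such linear series is proper over moduli.

\begin{proposition}\label{tame}
Suppose that $B$ is a tame block of positive genus and that each $D_i$ realises $\lambda^i$. Let $\nu$ be a partition with parts at most $b$ that occurs in $s_{\lambda^1}\cdots s_{\lambda^k}s_{(1)}^\gamma$. Then $D_0$ can be chosen so that $D$ realises $\nu$.
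\end{proposition}

\begin{proof}
Choose $N\geq2$ with $\nu_N=0$. Each $\lambda^i$ is contained in $\nu$. Let $X$ and $\tau$ be given by (F4) for $B$, and choose distinct points $P_0,P_1,\dots,P_k$ above $v,p_1,\dots,p_k$. Put
\[
d'=\gamma+N-1+kb,\qquad \alpha^0_l=\nu_{N-1-l},\qquad \alpha^i_l=b-\lambda^i_l\quad(i\geq1).
\]
These sequences lie in $[0,\gamma+kb]$. For $k=0$ this holds because $\nu$ has size $\gamma$.

To verify \eqref{schubert}, identify the Schubert classes with irreducible representations of ${\rm GL}(W)$, where $\dim W=N$. The product corresponds to
\[
\mathbb S_\nu W\otimes\Big(\mathbb S_{\lambda^1}W\otimes\dots\otimes\mathbb S_{\lambda^k}W\otimes W^{\otimes\gamma}\Big)^*\otimes(\det W)^{\otimes(\gamma+kb)}.
\]
By the hypothesis on $\nu$, this contains $(\det W)^{\otimes(\gamma+kb)}$, which corresponds to the class of a point. So the space $V$ exists. Let $\mathcal D$ be a divisor of its line bundle, and put
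\[
D'=\tau_*\mathcal D-(N-1)v-b\sum_{i=1}^kp_i.
\]
This is a divisor of degree $\gamma$ on the metric graph of $B$.

Let $E$ be effective of degree $e<N$, decomposed as before. Impose the following conditions on a section in $V$:
\begin{itemize}
\item vanishing to order $N-1-e+\nu_e$ at $P_0$;
\item vanishing to order $e_i+b-\lambda^i_{e_i}$ at $P_i$, for $i\geq1$;
\item vanishing on a lift of $E_0$ that avoids $P_0,\dots,P_k$.
\end{itemize}
Their total codimension is at most
\[
(N-1-e)+\sum_{i\geq1}e_i+\deg E_0=N-1.
\]
Hence some non-zero section satisfies them all. Applying $\tau_*$ to its divisor shows that $D'+A$ is winnable, where $A$ is as in Lemma \ref{gluing} with $t=\nu_e$.

Proposition \ref{integral} gives one divisor $D_0$ on $B$ for which all these divisors $D_0+A$ are winnable. Lemma \ref{gluing} now gives the required condition for $e<N$. For $e\geq N$ it is automatic.
\end{proof}

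To use this proposition together with Proposition \ref{small}, we need the partitions $\kappa(n)$ to be compatible with products.

\begin{lemma}\label{lr}
For all $n,n'\geq0$, the partition $\kappa(n+n')$ occurs in $s_{\kappa(n)}s_{\kappa(n')}$.
\end{lemma}

\begin{proof}
Suppose first that $n'<L$. By Pieri's rule, it suffices to show that $\kappa(n+n')_{e+1}\leq\kappa(n)_e$ for all $e$. For $n\geq L$, this follows from the monotonicity of $f$. For $n<L$, it follows from $f(x)\leq(x+L)^+$ and $2L<b$.

By symmetry, we may now assume that $n,n'\geq L$. Write $n'=qb+z$ with $L\leq z<b+L$. The partitions $\kappa(n')$ and $\kappa(n+n')$ are obtained from $\kappa(z)$ and $\kappa(n+z)$ by adding $q$ rows of length $b$. Adding these rows does not change the Littlewood-Richardson coefficient: after transposition, it amounts to a twist by a power of the determinant of ${\rm GL}_b$. So we may assume that $n'=z$.

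Let $\theta$ be the skew shape $\kappa(n+z)/\kappa(n)$, and put $y_e=n-eb$. Row $e$ of $\theta$ occupies the columns in the interval $(f(y_e),f(y_e+z)]$. If $z\leq b-L$, then $\kappa(z)=(z)$ and $\theta$ is a horizontal strip, so Pieri's rule applies again.

Let $z>b-L$. Then $\kappa(z)=(u,z-u)$ with $u=f(z)$. As $z<2b$, the columns of $\theta$ have height at most two. Let $c$ be the number of columns of height two, and let $w_e$ be the number of boxes of row $e$ that lie in columns of height one.

If $z\leq b$, then $c=0$ and $w_e=f(y_e+z)-f(y_e)$. If $z>b$, then
\[
c=\sum_{e\geq0}\big(f(y_e+z-b)-f(y_e)\big)=z-b,\qquad w_e=f(y_e+b)-f(y_e+z-b).
\]
Here the value of $c$ comes from Lemma \ref{f}(3), whose terms with $e<0$ vanish because $n\geq L$. In both cases, Lemma \ref{f}(2) and \eqref{top} give
\begin{equation}\label{dom}
w_e+c\leq\frac{z+b-2L}{2}\leq u.
\end{equation}
Also $c\leq z-u$, because $u\leq\min(b,z)$.

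In a semistandard filling of $\theta$ by $1$ and $2$, the columns of height two are forced, and the remaining parts of the rows are independent. Thus
\[
s_\theta(t_1,t_2)=(t_1t_2)^c\prod_e s_{(w_e)}(t_1,t_2).
\]
By \eqref{dom}, the partition $(u-c,z-u-c)$ dominates the sequence $(w_e)$, so it occurs in the last product. Hence $(u,z-u)$ occurs in $s_\theta$, which is the assertion.
\end{proof}

\begin{corollary}\label{rooted}
Let $H$ be a rooted graph of genus $n$ in which every block of genus greater than $h$ is tame. Then some divisor on $H$ realises $\kappa(n)$.
\end{corollary}

\begin{proof}
We use induction on the number of edges, the case of a single vertex being trivial. If the root lies in exactly one block, take that block as the core. Otherwise take the root itself as the core, with one branch for each block containing it. All branches have fewer edges than $H$, so they carry divisors $D_i$ realising $\kappa(n_i)$.

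If $\gamma\leq h$, apply Proposition \ref{small}. Otherwise the core is tame. Repeated use of Lemma \ref{lr} shows that $\kappa(n)$ occurs in $s_{\kappa(n_1)}\cdots s_{\kappa(n_k)}s_{(1)}^\gamma$, and Proposition \ref{tame} applies.
\end{proof}

\section{Brill-Noether Existence}

{\bf Proof of Theorem \ref{fixed}:} By Section \ref{prelim}, it suffices to prove ${\rm BN}(a,b)$ for $2\leq a\leq b$ and $ab\leq g$. If $b<8$, every block is tame. Since the two excluded minors are $2$-connected, $G$ is then tame. The statement follows from Baker's theorem for metric graphs \cite[Theorem 3.20]{Bak} and Theorem \ref{gon}(1).

Let $b\geq8$ and use the notation of Section \ref{glue}.

\emph{Case 1: $G$ is the union of two subgraphs that meet in a single vertex $v$ and have genera $n_1,n_2\geq L$.} By Corollary \ref{rooted}, they carry divisors $D_1,D_2$ that realise $\kappa(n_1),\kappa(n_2)$ at $v$. Take $v$ as the core and $D_0=0$. For an effective divisor $E$ of degree $a-1$, we have
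\[
S=f(n_1-e_1b)+f(n_2-e_2b).
\]
The two arguments of $f$ sum to at least $g-(a-1)b\geq b$. Since $f$ is non-decreasing and $f(x)+f(b-x)=b$, we obtain $S\geq b$. By Lemma \ref{gluing} with $t=b$, the divisor $D_1+D_2+(a-1-b)v$ has rank at least $a-1$. Its degree is $g-1+a-b$.

\emph{Case 2: there is no such decomposition.} Consider the tree of blocks and cut vertices of $G$, with each block weighted by its genus. A weighted centroid of this tree gives a core $B$ all of whose branches have genus at most $g/2$. The complement of any one branch has genus at least $g/2\geq b\geq L$. Since Case 1 does not apply, all branches are small. Choose a root $v$ in $B$. By Corollary \ref{rooted}, each branch carries a divisor $D_i$ realising the single row $(n_i)$.

If $\gamma\leq h$, choose any $D_0$ of degree $\gamma$. For every effective $E$ of degree $a-1$,
\[
S\geq g-\gamma-(a-1)L\geq b+(a-1)(b-L)-h\geq b.
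\]
Lemma \ref{gluing} shows that $D+(a-1-b)v$ has rank at least $a-1$.

If $\gamma>h$, then $B$ is tame. Write $g=qb+z$ with $0\leq z<b$, so that $q\geq a$. Let $\nu$ consist of $q$ rows of length $b$ and one row of length $z$. This partition dominates every partition of $g$ with parts at most $b$. Hence it occurs in $s_{(n_1)}\cdots s_{(n_k)}s_{(1)}^\gamma$. By Proposition \ref{tame}, some divisor on $G$ realises $\nu$. As $\nu_{a-1}=b$, this proves ${\rm BN}(a,b)$. \qed

\medskip

{\bf Proof of Theorem \ref{main}:} By Section \ref{prelim}, it suffices to prove ${\rm BN}(a,b)$ when $a\leq\sqrt g$ and $b=\lfloor g/a\rfloor$. In this case $b\geq\lfloor\sqrt g\rfloor\geq a$. A block that is not tame has genus $\gamma$ with $5\gamma+3\leq\sqrt g$. Since $5\gamma+3$ is an integer, it is at most $b$. Thus Theorem \ref{fixed} applies. \qed

\medskip

{\bf Proof of Corollary \ref{random}:} In both models there is a constant $c>0$ such that the genus is at least $cn$ with probability tending to one \cite{BGKN}. With probability tending to one, every block has $O(\log n)$ vertices \cite{PS}. A simple series-parallel graph has fewer than twice as many edges as vertices, so every block has genus $O(\log n)$. For large $n$, this is at most $(\sqrt g-3)/5$. Subdivision changes neither $g$ nor the genus of any block containing a cycle, so Theorem \ref{main} applies to all subdivisions. \qed

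\begin{remark}\rm
Theorem \ref{fixed} restricts any counterexample to Conjecture \ref{conj}. If ${\rm BN}(a,b)$ fails for $G$ with $a\leq b$ and $ab\leq g$, then a single block of $G$ has both genus greater than $(\lfloor g/a\rfloor-3)/5$ and a $K_4$ or doubled triangle minor. For fixed $a$, that block carries a positive proportion of the genus. In particular, a counterexample cannot be assembled by gluing many small graphs at vertices, whatever the Brill-Noether behaviour of those graphs. \qed
\end{remark}

\end{document}
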